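\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[On Euler operators and $p$-supports]{On Euler operators and $p$-supports of holonomic D-modules and $q$-D-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Bitoun's theorem that the generic $p$-supports of a holonomic D-module are Lagrangian, and of Etingof's analog of it for $q$-D-modules. The main point is that over the ring generated by the $p$-th powers of the coordinates, the Euler operators $x_i\partial_i$ form a flat $\hbar$-connection with $\hbar=p$, whose joint eigenvalues modulo $p$ have small multiplicities. The Lagrangian property then follows by taking a trace of the flatness equation.
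\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In characteristic $p$, an algebra of differential operators has a large center. The reduction modulo $p$ of a D-module therefore has a support in the twisted cotangent bundle, called its $p$-support. T. Bitoun \cite{B} showed that for a holonomic module and a generic reduction this support is Lagrangian. This confirmed a conjecture of M. Kontsevich \cite{K}, which refines Gabber's theorem \cite{G} on the singular support. M. van den Bergh \cite{vdB} gave a second proof, which combines Bitoun's bounds on dimensions and multiplicities with a version of Gabber's theorem. The simplest proof known to us is due to P. Etingof \cite{E}, who also established the analogous theorem for $q$-D-modules. He uses a theorem of Bernstein to pass to a vector bundle with a flat connection. He then decomposes this bundle on a formal polydisk according to the eigenvalues of the $p$-curvature, lifts the decomposition modulo $p^2$, takes top exterior powers, and settles the case of rank one by a computation with power series.

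We keep the passage to vector bundles and replace the remaining steps by the following observation (Section 2). View a bundle of rank $n$ as a module over the polynomials in $X_i=x_i^p$. Then the Euler operators take the form
$$
x_i\partial_i=pX_i\frac{\partial}{\partial X_i}+A_i(X).
$$
The matrices $A_i$ are large, but modulo $p$ their joint eigenvalues $\lambda$ have multiplicity at most $n$, because multiplication by $x_i$ shifts $\lambda_i$ by $1$. So for $p>n$ a trace of the flatness equation shows that $\sum_i\lambda_i\,dX_i/X_i$ is closed. Since $x^p\partial^p=(x\partial)^p-x\partial$, this says precisely that the $p$-support is Lagrangian. The argument is the same in every rank, and it needs no formula for the $p$-curvature and no lifting of idempotents.

With shift operators in place of Euler operators, the same argument proves Etingof's theorem on $q$-D-modules (Section 3). There we also replace the inductive proof of the $q$-analog of Bernstein's theorem by a direct one. The theorems of Quillen--Suslin and Swan, which appear in \cite{E}, are not needed, and no result of \cite{B,vdB,E} is assumed.

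Several ingredients are borrowed. The use of Bernstein's theorem is Etingof's idea, and Subsection \ref{bern} is Bernstein's argument (\cite{AGM}, Lemma 3.15 and Corollary 3.16), written in coordinates. Dividing a commutator by $p$ appears in \cite{BK,vdB}. Deducing involutivity from the trace of a commutator goes back to \cite{G}, and Lemma \ref{trace} is a variant of the computation with $q$-connections in \cite{E}, Proposition 3.9. The identity for $x^p\partial^p$ is classical; it is used to compute $p$-curvatures in \cite{BCS} and to split Azumaya algebras in \cite{St}. Finally, Subsection \ref{qbern} follows the method of Bergman \cite{Be} and Bieri--Strebel \cite{BS}, which was extended to quantum tori by Brookes and Groves \cite{BG}.

\section{$p$-supports of holonomic D-modules}

\subsection{Supports and joint eigenvalues}
For a commutative ring $R$, let $D_r(R)$ be the Weyl algebra over $R$, with generators $x_i,\partial_i$, $1\le i\le r$. We write $R[x]$ for $R[x_1,\dots,x_r]$, and similarly for other tuples. If $k$ is a field of characteristic $p$, then $D_r(k)$ has center $Z=k[X,P]$, where $X_i=x_i^p$ and $P_i=\partial_i^p$, and $\Spec Z$ has the symplectic form
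$$
\omega=\sum_i dP_i\wedge dX_i.
$$
We write $\supp(M)$ for the reduced support of a finite $Z$-module $M$. It is {\bf Lagrangian} if each of its irreducible components has dimension $r$, and $\omega$ restricts to zero at the generic point of each component.

Let $K$ be a field, with separable and algebraic closures $K_s\subset\overline K$. Derivations of $K$ will be extended to $K_s$ without change of notation. Commuting $d$-by-$d$ matrices $A_1,\dots,A_r$ over $K$ split $\overline K^d$ into generalized eigenspaces, labeled by their {\bf joint eigenvalues} $\lambda\in\overline K^r$. The dimension $m_\lambda$ of such a space is the {\bf multiplicity} of $\lambda$. The projector $e_\lambda$ onto it is a polynomial in the $A_i$ with coefficients in $\overline K$.

\begin{lemma}\label{crit}
Let $M$ be a $Z$-module which is finite and torsion-free over $k[X]$, and let $K=k(X)$. Suppose that each joint eigenvalue $\mu$ of $P_1,\dots,P_r$ on $K\otimes_{k[X]}M$ lies in $K_s^r$, and that $\omega$ vanishes under the substitution $P=\mu$. Then $\supp(M)$ is Lagrangian.
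\end{lemma}

\begin{proof}
The prime ideal of a component $Y$ is the annihilator of some nonzero $v\in M$, so it meets $k[X]$ trivially. Hence $K\otimes_{k[X]}Zv\cong k(Y)$ is a finite extension of $K$. Thus $\dim Y=r$, and $P\mapsto\mu$ identifies $k(Y)$ with $K(\mu)$ for some joint eigenvalue $\mu$. The vanishing of a differential form can be checked after the separable extension $K(\mu)\subset K_s$.
\end{proof}

\subsection{A trace lemma}

\begin{lemma}\label{trace}
Let $S$ be a local domain with residue field $K$, and let $h\ne0$ lie in its maximal ideal. Let $\widetilde A_i,\widetilde B_{ij}$, $1\le i,j\le r$, be square matrices over $S$ such that
$$
[\widetilde A_i,\widetilde A_j]=h\widetilde B_{ij},
$$
and let $A_i,B_{ij}$ be their reductions to $K$. Assume that all joint eigenvalues of the $A_i$ have multiplicities which are nonzero in $K$. Then for each joint eigenvalue $\lambda$:

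(i) $\Tr(e_\lambda B_{ij})=0$;

(ii) $\lambda\in K_s^r$, and for every derivation $\Theta$ of $K$ and every polynomial $f$ over $K$,
$$
\Tr\bigl(e_\lambda f(A_1,\dots,A_r)\Theta A_j\bigr)=m_\lambda f(\lambda)\Theta\lambda_j.
$$
\end{lemma}

\begin{proof}
(i) Put $\widetilde A=\sum_it_i\widetilde A_i$ and $A=\sum_it_iA_i$, where the $t_i$ are indeterminates. We have $\Tr(\widetilde A^\ell[\widetilde A,\widetilde A_j])=0$ for all $\ell\ge0$. Cancelling $h$ and reducing to $K$, we get
$$
\sum_it_i\Tr(A^\ell B_{ij})=0.
$$
The eigenvalues $\sum_it_i\lambda_i$ of $A$ are distinct for distinct $\lambda$, so $e_\lambda$ is a polynomial in $A$ over $\overline K(t)$. Hence $\sum_it_i\Tr(e_\lambda B_{ij})=0$. The traces here do not depend on $t$, so each of them is zero.

(ii) The projector $e_\lambda$ is defined over $K_s$: in characteristic $p$, raise the polynomial expressing it to the power $p^\ell$ with $\ell$ large. So $\lambda_i=\Tr(e_\lambda A_i)/m_\lambda\in K_s$ for all $\lambda$. We can therefore choose $g$ over $K_s$ making all $U_i=g^{-1}A_ig$ upper triangular, and then
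$$
g^{-1}(\Theta A_j)g=\Theta U_j+[g^{-1}\Theta g,U_j].
$$
Multiply by $g^{-1}e_\lambda f(A_1,\dots,A_r)g$ and take the trace. This factor commutes with $U_j$, so the commutator contributes zero. It is also upper triangular, so the first term contributes $m_\lambda f(\lambda)\Theta\lambda_j$.
\end{proof}

\subsection{Euler operators}
For a module $M_R$ over $R$ and a maximal ideal $\m\subset R$, put $M_\m=M_R/\m M_R$.

\begin{proposition}\label{euler}
Let $R$ be a domain of characteristic zero, and let $M_R$ be a $D_r(R)$-module which is finite and projective of rank $n$ over $R[x]$. If $k=R/\m$ has characteristic $p>n$, then $\supp(M_\m)$ is Lagrangian.
\end{proposition}

\begin{proof}
Put $X_i=x_i^p\in R[x]$ and $\Theta_i=X_i\frac{\partial}{\partial X_i}$. Let $S$ be the localization of $R[X]$ at the prime ideal $\m[X]$; its residue field is $K=k(X)$. The $S$-module $S\otimes_{R[X]}M_R$ is free of rank $np^r$, with reduction $V=K\otimes_{k[X]}M_\m$.

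The {\bf Euler operators} $\theta_i=x_i\partial_i$ satisfy $[\theta_i,f]=p\,\Theta_if$ for $f\in R[X]$. So they extend to this free module, and in a basis of it $\theta_i=p\,\Theta_i+\widetilde A_i$ for some matrices $\widetilde A_i$ over $S$. Since the $\theta_i$ commute,
\begin{equation}\label{flat}
[\widetilde A_i,\widetilde A_j]=p\,(\Theta_j\widetilde A_i-\Theta_i\widetilde A_j).
\end{equation}

On $V$, the operator $\theta_i$ is $K$-linear, with matrix $A_i$. The operators $x_j$ are $K$-linear and invertible, and $\theta_ix_j=x_j(\theta_i+\delta_{ij})$. So if $\lambda$ is a joint eigenvalue of the $A_i$, then the $p^r$ points of $\lambda+\mathbb F_p^r$ are joint eigenvalues of the same multiplicity. As $\dim V=np^r$, it follows that $m_\lambda\le n<p$. Thus Lemma \ref{trace} applies to \eqref{flat}, with $h=p$ and $f=1$. It shows that $\lambda\in K_s^r$ and
\begin{equation}\label{closed}
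\Theta_j\lambda_i=\Theta_i\lambda_j.
\end{equation}

Finally, in characteristic $p$ we have $X_iP_i=\theta_i(\theta_i-1)\cdots(\theta_i-p+1)=\theta_i^p-\theta_i$. So the joint eigenvalues $\mu$ of the $P_i$ on $V$ are given by $X_i\mu_i=\lambda_i^p-\lambda_i$. They lie in $K_s^r$, and by \eqref{closed},
$$
\sum_id\mu_i\wedge dX_i=\sum_id(X_i\mu_i)\wedge\frac{dX_i}{X_i}=-\sum_id\lambda_i\wedge\frac{dX_i}{X_i}=0.
$$
It remains to apply Lemma \ref{crit}.
\end{proof}

\begin{example}
Equation \eqref{closed} can fail for a module given only in characteristic $p$. As in \cite{E}, Example 2.2, modify the action of $\partial_2$ on $\mathbb F_p[x_1,x_2]$ by adding $x_1^px_2^{p-1}$. Then $x_1^ax_2^b$ is a joint eigenvector of the Euler operators with $\lambda=(a,b+X_1X_2)$, so $\Theta_2\lambda_1\ne\Theta_1\lambda_2$.
\end{example}

\subsection{Bernstein's theorem}\label{bern}

\begin{lemma}\label{shear}
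Let $Y\subset\mathbb A^r\times\mathbb A^r$ be a closed cone of dimension $\le r$ over an algebraically closed field of characteristic zero. There is a symmetric integer matrix $s$ such that $(s\xi,\xi)\notin Y$ for all $\xi\ne0$.
\end{lemma}

\begin{proof}
For a point $[u:\xi]\in\mathbb PY$ with $\xi\ne0$, the equation $s\xi=u$ defines an affine subspace of codimension $r$ in the space of symmetric matrices. Since $\dim\mathbb PY\le r-1$, the union of these subspaces is not Zariski dense. So it misses an integer point.
\end{proof}

Let $\kk$ be a field of characteristic zero, and filter $D_r(\kk)$ by the total degree in $x,\partial$. A finitely generated module $M$ is {\bf holonomic} if its Gelfand--Kirillov dimension is at most $r$. Equivalently, for a good filtration on $M$, the support of $\gr M$ over $\gr D_r(\kk)=\kk[x,\xi]$ has dimension at most $r$.

For a symmetric integer matrix $s$, the elements
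\begin{equation}\label{change}
x_i'=x_i-\sum_js_{ij}\partial_j
\end{equation}
together with the $\partial_i$ form another system of Weyl generators. This change preserves $\omega$ in every characteristic $p$. Indeed, $(x_i')^p-X_i+\sum_js_{ij}P_j$ is central of degree $<p$, hence constant, and $\sum_{i,j}s_{ij}\,dP_i\wedge dP_j=0$.

\begin{theorem}[Bernstein]\label{bernstein}
If $M$ is a holonomic $D_r(\kk)$-module, then for some $s$ it is finite and projective over $\kk[x']$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{shear} to the support of $\gr M$ over $\overline\kk$. The quotient of $\gr M$ by the symbols of the $x_i'$ is then supported at the origin, so it is finite dimensional. By induction on the degree, lifts of a homogeneous basis of this quotient generate $M$ over $\kk[x']$. Projectivity is the standard fact that on a smooth variety in characteristic zero, a coherent sheaf with a flat connection is locally free (\cite{Ka}, Proposition 8.8).
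\end{proof}

\subsection{Bitoun's theorem}
Let $M$ be a finitely generated $D_r(\kk)$-module. A {\bf model} of $M$ over a finitely generated subring $R\subset\kk$ is a finitely generated $D_r(R)$-module $M_R$ with $\kk\otimes_RM_R\cong M$. The varieties $\supp(M_\m)$ are the {\bf $p$-supports} of $M$. A statement holds for {\bf generic} $\m$ if it holds for all maximal ideals in a nonempty open subset of $\Spec R$.

\begin{theorem}[Bitoun]\label{main}
For any model of a nonzero holonomic $D_r(\kk)$-module, $\supp(M_\m)$ is Lagrangian for generic $\m$.
\end{theorem}

\begin{proof}
Extension of scalars does not change the Gelfand--Kirillov dimension, so we may assume that $\kk$ is the fraction field of $R$. By Theorem \ref{bernstein}, after the change \eqref{change} the module $M$ is finite and projective over $\kk[x]$, of some rank $n\ge1$.

The same becomes true for $M_R$ over $R[x]$ once we invert finitely many nonzero elements of $R$. Indeed, $D_r(R)$ is Noetherian, so one element kills the $R$-torsion of $M_R$, and we may assume that $M_R\subset M$. Choose $v_1,\dots,v_\ell$ generating both $M_R$ over $D_r(R)$ and $M$ over $\kk[x]$, and a $\kk[x]$-linear section $\tau$ of the resulting map $\kk[x]^\ell\to M$. Invert the denominators of all $\tau(v_a)$ and $\tau(\partial_iv_a)$. Then the $v_a$ generate $M_R$ over $R[x]$, and $\tau$ restricts to a section of $R[x]^\ell\to M_R$.

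Now invert $n!$ as well, and apply Proposition \ref{euler}.
\end{proof}

For completeness, we recall the standard passage to a smooth variety $U$ (cf.\ \cite{B,E}). Here models are coherent modules over crystalline differential operators on a smooth model of $U$. In characteristic $p$, the center of this sheaf of algebras is the sheaf of functions on $T^*U^{(1)}$. For any \'etale coordinates $y_i$ on $U$, the elements $y_i^p,\partial_{y_i}^p$ are the corresponding canonical coordinates on $T^*U^{(1)}$ (\cite{BMR}, Section 1.3).

\begin{corollary}[Bitoun]\label{smooth}
For any model of a nonzero holonomic D-module $M$ on a smooth variety $U$ over $\kk$, the variety $\supp(M_\m)\subset T^*U^{(1)}$ is Lagrangian for generic $\m$.
\end{corollary}

\begin{proof}
The statement is local, so after localizing $R$ we may assume that there is a closed embedding $i:U\hookrightarrow\mathbb A^r$ over $R$, of codimension $c$. The direct image $i_*M$ is a holonomic $D_r(\kk)$-module (\cite{HTT}, Section 3.2), with model $i_*M_R$. In \'etale coordinates $(y,z)$ on $\mathbb A^r$ in which $U=\{z=0\}$, we have $i_*M_R=M_R[\partial_{z_1},\dots,\partial_{z_c}]$, and $z_j$ acts as minus the derivative with respect to the variable $\partial_{z_j}$. Modulo $\m$, therefore, the $z_j^p$ act by zero and the $\partial_{z_j}^p$ act freely. So in the canonical coordinates, $\supp((i_*M)_\m)$ is the product of $\supp(M_\m)$ and the Lagrangian subspace $\{z_1^p=\dots=z_c^p=0\}$ of $T^*(\mathbb A^c)^{(1)}$. The claim follows from Theorem \ref{main}.
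\end{proof}

\section{$p$-supports of holonomic $q$-D-modules}

\subsection{$q$-D-modules}
For a commutative ring $R$ and $q\in R^\times$, let $\mathcal D_{r,q}(R)$ be the algebra obtained from $R[x^{\pm1}]$ by adjoining commuting invertible elements $T_1,\dots,T_r$ with $T_ix_j=q^{\delta_{ij}}x_jT_i$. It is Noetherian if $R$ is. Over a field in which $q$ has infinite order, a finitely generated module is again called {\bf holonomic} if its Gelfand--Kirillov dimension is at most $r$ (\cite{S}).

Over a field $k$ in which $q$ has finite order $N$, the center is $Z=k[X^{\pm1},P^{\pm1}]$, where now $X_i=x_i^N$ and $P_i=T_i^N$. The symplectic form on $\Spec Z$ is
$$
\omega=\sum_i\frac{dP_i}{P_i}\wedge\frac{dX_i}{X_i}.
$$
Lemma \ref{crit} and its proof remain valid, with $k[X^{\pm1}]$ in place of $k[X]$.

For a symmetric integer matrix $s$, the elements
\begin{equation}\label{qchange}
x_i'=x_i\prod_jT_j^{-s_{ij}}
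\end{equation}
together with the $T_i$ form another system of generators with the same relations. This change preserves $\omega$, because $(x_i')^N$ is a scalar multiple of $X_i\prod_jP_j^{-s_{ij}}$ and $s$ is symmetric.

\subsection{Bernstein's theorem for $q$-D-modules}\label{qbern}
Let $q\in\kk^\times$ have infinite order, and let $M$ be a holonomic $\mathcal D_{r,q}(\kk)$-module. A vector $(u,\xi)\in\mathbb R^r\times\mathbb R^r$ assigns to the monomial $x^aT^b$ the {\bf weight} $u\cdot a+\xi\cdot b$. We call this vector {\bf good} for $v\in M$ if $v$ is killed by a nonzero operator whose monomials have pairwise distinct weights, and {\bf bad} otherwise.

\begin{lemma}\label{bad}
The bad vectors for $v$ lie in a finite union of subspaces of dimension $\le r$.
\end{lemma}

\begin{proof}
Let $W\subset\mathbb R^{2r}$ be a subspace of dimension $>r$. Choose $r+1$ of the coordinates $u_i,\xi_i$ which are linearly independent on $W$, and take the corresponding $r+1$ of the generators $x_i,T_i$. The number of monomials of degree $\le d$ in these generators grows like $d^{r+1}$. Since $M$ is holonomic, a nontrivial linear combination of them kills $v$. The weights of its monomials are pairwise distinct linear functions on $W$, so the bad vectors in $W$ lie in finitely many hyperplanes of $W$. Start with $W=\mathbb R^{2r}$ and repeat.
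\end{proof}

The next theorem is a form of Theorem 3.3(iii) of \cite{E}.

\begin{theorem}\label{qbernstein}
For some $s$, the module $M$ is finite and projective over $\mathcal O=\kk[x'^{\pm1}]$.
\end{theorem}

\begin{proof}
Fix finitely many generators of $M$. Apply Lemma \ref{shear} to the union of the complexified subspaces given for them by Lemma \ref{bad}. Then for each generator $v$ and each unit vector $\xi\in\mathbb R^r$, the vector $(s\xi,\xi)$ is good for $v$. It assigns to $x'^aT^b$ the weight $\xi\cdot b$. Multiplying the operator that kills $v$ on the left by the inverse of its term of highest weight, we obtain a relation
$$
v=\sum_{c\in C}f_cT^cv,\qquad f_c\in\mathcal O,
$$
where $C\subset\mathbb Z^r$ is finite and $\xi\cdot c<0$ for all $c\in C$. The same relation serves all nearby $\xi$. So by compactness of the sphere, there are $\varepsilon,\rho>0$ such that for every unit vector $\xi$ the relation can be chosen with $\xi\cdot c\le-\varepsilon$ and $|c|\le\rho$ for all $c\in C$.

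Let $b\in\mathbb Z^r$ satisfy $|b|>\rho^2/(2\varepsilon)$, and apply $T^b$ to the relation for $\xi=b/|b|$. This expresses $T^bv$ as an $\mathcal O$-linear combination of vectors $T^{b+c}v$ with
$$
|b+c|^2\le|b|^2-2\varepsilon|b|+\rho^2<|b|^2.
$$
By induction on $|b|^2$, the vectors $T^bv$ with $|b|\le\rho^2/(2\varepsilon)$ span $\mathcal D_{r,q}(\kk)v$ over $\mathcal O$. So $M$ is finite over $\mathcal O$.

The ideal of the locus where $M$ is not locally free is nonzero and stable under conjugation by the $T_i$. The monomials of $\mathcal O$ are joint eigenvectors of these conjugations, with distinct joint eigenvalues. So the ideal contains a monomial, and the locus is empty.
\end{proof}

\subsection{Shift operators}
Following \cite{E}, we call a maximal ideal $\m\subset R$ a {\bf $q$-torsion point} if $q$ becomes a root of unity in $R/\m$.

\begin{proposition}\label{shift}
Let $R$ be a domain, and let $q\in R^\times$ have infinite order. Let $M_R$ be a $\mathcal D_{r,q}(R)$-module which is finite and projective of rank $n$ over $R[x^{\pm1}]$. If $\m$ is a $q$-torsion point and $n!\notin\m$, then $\supp(M_\m)$ is Lagrangian.
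\end{proposition}

\begin{proof}
Let $N$ be the order of $q$ in $k=R/\m$. Put $h=q^N-1\ne0$ and $X_i=x_i^N$, and define $\Theta_i,S,K,V$ as in the proof of Proposition \ref{euler}; now $\dim V=nN^r$. Let $\sigma_i$ be the $R$-automorphism of $S$ which multiplies $X_i$ by $1+h$ and fixes the other $X_j$. Then $\sigma_i\equiv1+h\Theta_i$ modulo $h^2$, since both sides define ring homomorphisms $S\to S/h^2S$ which agree on $R$ and the $X_j$.

In a basis of $S\otimes_{R[X]}M_R$ we have $T_i=\widetilde A_i\sigma_i$, with $\widetilde A_i$ invertible over $S$. Since the $T_i$ commute, $\widetilde A_i\sigma_i(\widetilde A_j)=\widetilde A_j\sigma_j(\widetilde A_i)$. Hence $[\widetilde A_i,\widetilde A_j]=h\widetilde B_{ij}$, where $\widetilde B_{ij}$ has reduction
$$
B_{ij}=A_j\Theta_jA_i-A_i\Theta_iA_j.
$$

On $V$, the operator $T_i$ is $K$-linear, with matrix $A_i$. The relations $T_ix_j=q^{\delta_{ij}}x_jT_i$ show that for a joint eigenvalue $\lambda$, the $N^r$ points $(q^{a_1}\lambda_1,\dots,q^{a_r}\lambda_r)$ are joint eigenvalues of the same multiplicity. So $m_\lambda\le n$, and Lemma \ref{trace} gives $\lambda\in K_s^r$ and $\lambda_j\Theta_j\lambda_i=\lambda_i\Theta_i\lambda_j$. The joint eigenvalues of the $P_i$ are $\mu_i=\lambda_i^N$, and
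$$
\sum_i\frac{d\mu_i}{\mu_i}\wedge\frac{dX_i}{X_i}=N\sum_{i,j}\frac{\Theta_j\lambda_i}{\lambda_i}\,\frac{dX_j}{X_j}\wedge\frac{dX_i}{X_i}=0,
$$
because $\Theta_j\lambda_i/\lambda_i$ is symmetric in $i,j$. It remains to apply Lemma \ref{crit}.
\end{proof}

\subsection{Etingof's theorem}
Let $\kk$ have characteristic zero, and let $q\in\kk^\times$ have infinite order. Let $R\subset\kk$ be a Noetherian subring containing $q^{\pm1}$; for instance, $R$ may be finitely generated over $\mathbb Z$ or over a subfield. Models of $\mathcal D_{r,q}(\kk)$-modules over $R$ are defined as before.

\begin{theorem}[Etingof; \cite{E}, Theorem 3.11]\label{qmain}
For any model of a nonzero holonomic $\mathcal D_{r,q}(\kk)$-module, $\supp(M_\m)$ is Lagrangian for all $q$-torsion points $\m$ in a nonempty open subset of $\Spec R$.
\end{theorem}

\begin{proof}
Again we may assume that $\kk$ is the fraction field of $R$. By Theorem \ref{qbernstein}, after the change \eqref{qchange} the module $M$ is finite and projective over $\kk[x^{\pm1}]$, of some rank $n\ge1$. Clear denominators as in the proof of Theorem \ref{main}, with $T_i^{\pm1}$ in place of $\partial_i$, to make $M_R$ finite and projective over $R[x^{\pm1}]$. Then invert $n!$ and apply Proposition \ref{shift}.
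\end{proof}

\begin{remark}
1. In this section the characteristic of $\kk$ was used only to invert $n!$. So the proof also works in characteristic $p>n$, as in \cite{E}, Remark 3.13.

2. The statements on more general quantum tori and on quantum cluster algebras in \cite{E} (Theorems 3.14 and 3.16) are deduced there from Theorem \ref{qmain}. We do not repeat those deductions.
\end{remark}

\end{document}
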